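\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tors}{tors}
\def\diam#1{\langle#1\rangle}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\title[Growth of torsion in odd degree]{Growth of torsion of rational elliptic curves\\ in odd degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

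\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez-Jim\'enez and Najman that an elliptic curve over $\Q$ acquires no new torsion over a number field of degree coprime to $210$, together with their refinements for degrees coprime to $30$, to $6$ and to $2$. The only deep input is Mazur's work on rational torsion points and rational isogenies. We use no classification of mod $p$ Galois images or of subgroups of $\GL_2(\F_p)$, no separate treatment of curves with complex multiplication, and no computer. We also determine by hand the torsion growth in degree $7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $K$ be a number field of degree $d$. The group $E(K)_{\tors}$ is finite by the Mordell--Weil theorem, and one may ask for which $d$ it can be larger than $E(\Q)_{\tors}$. Gonz\'alez-Jim\'enez and Najman \cite[Theorem 7.2]{GJN} proved that $d$ must then be divisible by $2$, $3$, $5$ or $7$. Their theorem also says that the $p$-primary torsion can grow only for $p=7$ when $d$ is coprime to $30$, only for $p\in\{5,7,11\}$ when $d$ is coprime to $6$, and only for $p\le 13$ or $p\in\{19,43,67,163\}$ when $d$ is odd. Our aim is to give a simpler proof of all four statements, which form Theorem \ref{main} below.

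To describe the main application we borrow two pieces of notation from \cite{GJN}.
\begin{itemize}
\item $\Phi(1)$ is the set of groups, up to isomorphism, of the form $E(\Q)_{\tors}$.
\item $\Phi_\Q(d)$ is the set of groups, up to isomorphism, of the form $E(K)_{\tors}$, with $E$ defined over $\Q$ and $[K:\Q]=d$.
\end{itemize}
Mazur \cite{maz} found $\Phi(1)$, and the theorem gives $\Phi_\Q(d)=\Phi(1)$ for every $d$ coprime to $210$.

The proof in \cite{GJN} starts from a list of the possible images of the mod $p$ Galois representation of $E$. Besides Mazur's theorems, this list draws on the work of Bilu, Parent and Rebolledo \cite{BPR} on split Cartan images, and on Zywina's classification \cite{zyw} for small primes, for non-split Cartan images and for curves with complex multiplication. The orbits of each group on the list are then found, partly with the lemmas of Lozano-Robledo \cite{loz} and partly by computer. A calculation in $\GL_2(\Z/p^{n+1}\Z)$ passes from $p$-torsion to $p$-primary torsion.

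Several later papers are close to ours. Bourdon, Gill, Rouse and Watson \cite[Lemma 14]{BGRW} observed that a point of prime order $p\geq 11$ and odd degree forces a rational $p$-isogeny; see also Cremona and Najman \cite[Proposition 3.3]{CN}. They deduce this from the classification of images. Genao \cite{gen}, under GRH, and Im and Kim \cite{IK}, for quadratic fields, proved analogues of the first statement over base fields without rationally defined complex multiplication. Their arguments analyze the normalizers of Cartan subgroups for sufficiently large $p$, and their theorems do not specify the exceptional primes. Im and Kim already use the intersection of the image with $\SL_2(\F_p)$, as we shall, and obtain a $p$-isogeny when $p$ is large and the degree is coprime to $6$.

Our proof computes no orbits. It uses only the fact that a group with an orbit of odd length on the points of odd prime order $p$ cannot contain $-I$. In Section \ref{sec:image} we show directly, for all $p\ge 11$ and all $E$ at once, that an image without $-I$ is reducible. In Section \ref{sec:trace} we pass from $p$-torsion to $p$-primary torsion by taking a trace. In Section \ref{sec:prime} we go through the eight primes $p\geq 11$ left by Mazur's isogeny theorem, and in Section \ref{sec:main} we conclude. There we also explain why an appeal to Mazur is to be expected (Remark \ref{necessary}), and we reprove $\Phi_\Q(7)=\Phi(1)$ without the computer search through subgroups of $\GL_2(\Z/49\Z)$ made in \cite{GJN}. The other problems treated in \cite{GJN}, such as the list of all degrees of $p$-torsion points and the set $\Phi_\Q(4)$, are not considered here.

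No proof below uses a result of \cite{GJN} or of the later papers just discussed, and every calculation can be done by hand.

\section{Notation and known results}\label{sec:notation}

Throughout, $E$ is an elliptic curve over $\Q$ with $j$-invariant $j_E$, and $p$ is a prime. We write $\cC_n$ for a cyclic group of order $n$ and $E(K)[p^\infty]$ for the $p$-primary part of $E(K)_{\tors}$. The image of $\Gal(\Qbar/\Q)$ acting on $E[p]$ is denoted by $G_E(p)\subseteq\GL_2(\F_p)$. By the Weil pairing, the determinant of this action is the mod $p$ cyclotomic character $\omega$. For $P\in E[p]$, the degree $[\Q(P):\Q]$ is the length of the $G_E(p)$-orbit of $P$. We say that $E$ has an \emph{$n$-isogeny} if it has a Galois-stable cyclic subgroup of order $n$.

Apart from textbook material, the proof of Theorem \ref{main} uses the following two theorems.

\begin{tm}[Mazur \cite{maz}]\label{torsion}
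The set $\Phi(1)$ consists of $\cC_n$ for $n\le 10$ and $n=12$, and of $\cC_2\times\cC_{2n}$ for $n\le 4$. In particular, $E(\Q)$ has no point of prime order $p\geq 11$.
\end{tm}

\begin{tm}[Mazur \cite{maz2}]\label{isogeny}
Suppose that $E$ has a $p$-isogeny, where $p\ge 11$. Then
$$p\in\{11,13,17,19,37,43,67,163\}.$$
If $p=37$, then $j_E=-7\cdot 11^3$ or $j_E=-7\cdot137^3\cdot2083^3$. If $p\in\{19,43,67,163\}$, then $X_0(p)$ has exactly one non-cuspidal rational point, and $j_E\ne 0,1728$.
\end{tm}

The rational points are counted in the table that opens \cite{maz2}, and their $j$-invariants are collected in \cite[Table 4]{loz}. The case $p=37$ goes back to Mazur and Swinnerton-Dyer \cite{MSD}.

\section{Mod $p$ Galois images not containing $-I$}\label{sec:image}

We need one fact about inertia at $p$. It is a weak form of results of Serre (see \cite[\S\S1.11--1.12]{serre1} and \cite[\S 8]{serre2}), and we include the proof.

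\begin{lemma}\label{inertia}
Let $p\ge 11$ and suppose that $p\nmid |G_E(p)|$. Then there is a $\tau\in G_E(p)$ such that $\det\tau$ generates $\F_p^\times$ and $\tau^2$ is not a scalar.
\end{lemma}

\begin{proof}
Wild inertia at $p$ acts trivially on $E[p]$, so the image of an inertia group at $p$ is cyclic. Let $\tau$ be a generator. Since $p$ is totally ramified in $\Q(\zeta_p)$, the element $\det\tau$ generates $\F_p^\times$.

Let $M$ be the completion of the maximal unramified extension of $\Q_p$, with valuation normalized by $v(p)=1$. Write $E$ as $y^2=x^3+Ax+B$ and put $r=\min\{v(A)/4,v(B)/6\}$. Choose $e\in\{4,6\}$ with $er\in\Z$, and let $L=M(p^{1/e})$. After rescaling by an element of $L$ of valuation $r$, both $A$ and $B$ are integral and one of them is a unit. The reduced cubic then has no triple root, so $E/L$ has good or multiplicative reduction. As $L/M$ is the tame extension of degree $e$, the group $\Gal(\overline L/L)$ acts on $E[p]$ with image $\diam{\tau^e}$.

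Suppose that $\tau^2$ is a scalar. Then so is $\tau^e$.

If the reduction is ordinary or multiplicative, then $\Gal(\overline L/L)$ acts trivially on a quotient of $E[p]$ of order $p$, given by the reduction map or by the Tate parametrization. Hence the scalar $\tau^e$ equals $I$. Taking determinants gives $p-1\mid e$, so $p\le 7$, a contradiction.

If the reduction is supersingular, then the $p^2-1$ points of order $p$ all lie in the formal group. Their parameters are the zeros of the power series $[p](T)/T=p+\cdots$. By Weierstrass preparation their valuations, which are positive, add up to $1$. One of these valuations is therefore at most $1/(p^2-1)$, and so
$$p^2-1\le [L(E[p]):M]=e\cdot|\diam{\tau^e}|\le 6(p-1).$$
This gives $p\le 5$, again a contradiction.
\end{proof}

The next proposition takes the place of the classification of images. The use of the subgroup $N$ in its proof should be compared with \cite[\S2]{IK}.

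\begin{proposition}\label{minusone}
Let $p\ge 11$. If $-I\notin G_E(p)$, then $E$ has a $p$-isogeny.
\end{proposition}

\begin{proof}
Put $G=G_E(p)$, and suppose first that $p$ divides $|G|$. An element of order $p$ fixes exactly one line. Two such elements with different fixed lines are, in a suitable basis, an upper and a lower elementary matrix, so they generate $\SL_2(\F_p)$, which contains $-I$. Hence all elements of order $p$ in $G$ fix the same line, and this line is $G$-stable.

Now suppose that $p\nmid|G|$. Let $N=G\cap\SL_2(\F_p)$ and let $\tau$ be as in Lemma \ref{inertia}, so that $G=N\diam\tau$. We claim that $G$ is abelian. This is clear if $N$ is trivial, so assume that it is not. The only element of order $2$ in $\SL_2(\F_p)$ is $-I$, so $|N|$ is odd. As $p\nmid|N|$, the representations of $N$ over $\overline{\F}_p$ are semisimple, and the irreducible ones have degree dividing $|N|$. Thus $N$ is diagonal in some basis of $\overline{\F}_p^{\,2}$. A non-trivial element of $N$ has distinct eigenvalues, so the two axes are the only $N$-stable lines, and $\tau$ permutes them. If $\tau$ exchanged them, $\tau^2$ would be a scalar. So $\tau$ is diagonal too, proving the claim.

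Complex conjugation gives an element of $G$ with eigenvalues $1$ and $-1$. Since $G$ is abelian, the line in $E[p]$ fixed by this element is $G$-stable.
\end{proof}

\begin{remark}
The proposition fails for $p=7$: the irreducible image \texttt{7Ns.2.1} of \cite[Table 1]{GJN} has an orbit of length $9$. It comes from the $j$-invariant $2268945/128$ found by Sutherland \cite{suth}.
\end{remark}

\section{Growth of $p$-primary torsion}\label{sec:trace}

The following lemma is an instance of the usual restriction--corestriction argument.

\begin{lemma}\label{trace}
Let $K$ be a number field of degree $d$, with $p\nmid d$. If $E(K)[p]=E(\Q)[p]$, then $E(K)[p^\infty]=E(\Q)[p^\infty]$.
\end{lemma}

\begin{proof}
Summing over the $d$ embeddings of $K$ in $\Qbar$ gives a homomorphism $\Tr\colon E(K)[p^\infty]\to E(\Q)[p^\infty]$. Every point of order $p$ in $E(K)$ is rational, so $\Tr$ multiplies it by $d$ and does not kill it. Hence $\Tr$ is injective, and $|E(K)[p^\infty]|\le|E(\Q)[p^\infty]|$.
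\end{proof}

This already settles the small primes.

\begin{corollary}\label{small}
Let $p\le 7$ and let $K$ be a number field of degree coprime to $6p$. Then $E(K)[p^\infty]=E(\Q)[p^\infty]$.
\end{corollary}

\begin{proof}
For $P\in E(K)[p]$, the degree $[\Q(P):\Q]$ divides both $[K:\Q]$ and $|\GL_2(\F_p)|=p(p-1)^2(p+1)$. The latter number has no prime factor outside $\{2,3,p\}$, so $P$ is rational. Now apply Lemma \ref{trace}.
\end{proof}

\section{Points of prime order over number fields of odd degree}\label{sec:prime}

We turn to the primes $p\geq 11$.

\begin{proposition}\label{large}
Let $K$ be a number field of odd degree $d$, and suppose that $E(K)$ contains a point $P$ of prime order $p\ge 11$. Then one of the following holds:
\begin{enumerate}
\item $p=11$ and $5\mid d$;
\item $p\in\{13,19,43,67,163\}$ and $3\mid d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbit of $P$ has odd length, so it is not a union of pairs $\{R,-R\}$. Hence $-I\notin G_E(p)$, and by Proposition \ref{minusone} there is a Galois-stable subgroup $C\subset E$ of order $p$.

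Let $(E',C')$ be $(E,C)$ if $P\in C$, and $(E/C,E[p]/C)$ otherwise. In both cases $C'$ is Galois-stable and generated by a $K$-rational point. So the character $\chi\colon\Gal(\Qbar/\Q)\to\F_p^\times$ giving the action on $C'$ has order $n$ dividing $\gcd(d,p-1)$. In particular $n$ is odd, and $n>1$ by Theorem \ref{torsion}. We go through the primes of Theorem \ref{isogeny}.

\smallskip
$\bullet$ $p=11,13,17$: The odd part of $p-1$ is $5$, $3$, $1$, respectively. So $n=5$ for $p=11$ and $n=3$ for $p=13$, while $p=17$ is impossible.

\smallskip
$\bullet$ $p=19,43,67,163$: The pairs $(E',C')$ and $(E'/C',E'[p]/C')$ both give the unique non-cuspidal rational point of $X_0(p)$, so there is an isomorphism $f$ between them over $\Qbar$. Since $j_{E'}\neq0,1728$, every Galois conjugate of $f$ is $\pm f$. The characters of the two subgroups, which are $\chi$ and $\omega\chi^{-1}$, therefore have the same square. Thus $\chi^4=\omega^2$, and $n$ is divisible by the order $(p-1)/2$ of $\omega^2$. This order is $9$, $21$, $33$ or $81$, so $3\mid d$.

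\smallskip
$\bullet$ $p=37$: The two values of $j_E$ are congruent to $8$ and $23$ modulo $25$, while $1728\equiv3$. So $5$ divides $j_E-1728=c_6^2/\Delta$ exactly once. As $d$ is odd, $K$ has a prime $\mathfrak q$ above $5$ with odd ramification index. Then $v_{\mathfrak q}(\Delta)$ is odd for every Weierstrass equation of $E$ over $K_{\mathfrak q}$, so the reduction at $\mathfrak q$ is bad. It is additive because $j_E$ is an integer. Hence $E(K_{\mathfrak q})$ has a pro-$5$ subgroup of index at most $4$ (see \cite[VII.2 and Theorem VII.6.1]{sil}), and it has no point of order $37$. So this case is impossible.
\end{proof}

\section{Torsion groups over number fields of odd degree}\label{sec:main}

We can now prove \cite[Theorem 7.2]{GJN}.

\begin{tm}[Gonz\'alez-Jim\'enez and Najman]\label{main}
Let $E/\Q$ be an elliptic curve and $K$ a number field of degree $d$.
\begin{enumerate}
\item If $d$ is coprime to $210$, then $E(K)_{\tors}=E(\Q)_{\tors}$.
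\item If $d$ is coprime to $30$, then $E(K)[p^\infty]=E(\Q)[p^\infty]$ for every prime $p\ne7$.
\item If $d$ is coprime to $6$, then $E(K)[p^\infty]=E(\Q)[p^\infty]$ for every prime $p\notin\{5,7,11\}$.
\item If $d$ is odd, then $E(K)[p^\infty]=E(\Q)[p^\infty]$ for every prime
$$p\notin\{2,3,5,7,11,13,19,43,67,163\}.$$
\end{enumerate}
\end{tm}

\begin{proof}
Fix one of the four statements and a prime $p$ that it does not exclude. If $p\le 7$, then $d$ is coprime to $6p$, and Corollary \ref{small} applies. If $p\ge11$, then neither alternative of Proposition \ref{large} holds, so $E(K)[p^\infty]=\{\cO\}$.
\end{proof}

\begin{corollary}\label{cor}
If $d$ is coprime to $210$, then $\Phi_\Q(d)=\Phi(1)$.
\end{corollary}

\begin{remark}\label{necessary}
Theorem \ref{main} in turn implies a large part of the two theorems of Mazur that we have quoted, so any proof of it must use or reprove that part.

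First, (i) rules out a rational point $P$ of prime order $p\ge11$. Indeed, for $E_1=E/\diam P$ there is an exact sequence $0\to\mu_p\to E_1[p]\to\Z/p\Z\to0$. The Galois group acts on the $p$ points above $1$ by affine maps, so it is transitive or has a fixed point. By (i) it is not transitive. Hence $E_1$ has a rational point of order $p$ outside $\mu_p$. Repeating the construction gives $E$ a $p^k$-isogeny for every $k$, which is impossible by Shafarevich's finiteness theorem \cite[IX.6]{sil}.

Second, if $p\equiv3\pmod4$ and $E$ has a $p$-isogeny, then after a quadratic twist the character of its kernel has odd order. The points of the kernel are then defined over a field of odd degree. So (i) and (iv) give Mazur's list of isogeny degrees for all primes $p\equiv3\pmod 4$.
\end{remark}

\subsection{Number fields of degree $7$}

Corollary \ref{cor} covers all prime degrees $d\geq 11$. We add a short treatment of $d=7$, which recovers \cite[Proposition 7.1]{GJN} and the groups found in \cite[\S7.1]{GJN}. For related results on non-Galois extensions of prime degree, see \cite{IK2}. We need one more classical fact: no elliptic curve over $\Q$ has a $49$-isogeny (Ligozat \cite{lig}).

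\begin{proposition}
Let $K$ be a number field of degree $7$ with $E(K)_{\tors}\ne E(\Q)_{\tors}$. Then $E(\Q)_{\tors}$ is trivial, $E(K)_{\tors}\simeq\cC_7$, and $K/\Q$ is not Galois. Consequently $\Phi_\Q(7)=\Phi(1)$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}(ii), only the $7$-primary torsion grows. Since $\zeta_7\notin K$, the group $E(K)[7^\infty]$ is cyclic. Let $P$ be a generator and $m$ its order. Then $\Q(P)=K$, so $P$ has seven conjugates. If $\diam P$ were Galois-stable, then $7$ would divide $|(\Z/m\Z)^\times|$, so $49\mid m$ and $E$ would have a $49$-isogeny. Hence some conjugate of $P$ lies outside $\diam P$. In particular $K/\Q$ is not Galois.

As $K\cap\Q(\zeta_7)=\Q$, some $\sigma\in\Gal(\Qbar/K)$ restricts to a generator of $\Gal(\Q(\zeta_7)/\Q)$. After replacing $\sigma$ by $\sigma^m$, its determinant $u$ on $E[m]$ has order $6$, both modulo $m$ and modulo $7$. Since $\sigma P=P$ and $u-1$ is a unit, there is a basis $\{P,Q\}$ of $E[m]$ with $\sigma Q=uQ$. Take a conjugate $aP+bQ$ of $P$ with $bQ\ne\cO$. Applying powers of $\sigma$, we find that the six conjugates other than $P$ are
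$$P_i=aP+u^ibQ,\qquad 0\le i\le5.$$

Each difference $P_i-P_j$ with $i\ne j$ generates $D=\diam{bQ}$. Every Galois automorphism sends at least five of the $P_i$ into $\{P_0,\dots,P_5\}$, so it preserves $D$. An automorphism sending $P_0$ to $P$ sends $P_0-P_1$ to some $P-P_j$, which therefore lies in $D$. Thus all seven conjugates are congruent modulo $D$, and the image of $P$ on the elliptic curve $E/D$ is rational.

Since $D\cap\diam P=\{\cO\}$ and the torsion of order prime to $7$ in $E(K)$ is already rational, $E(K)_{\tors}$ embeds in $(E/D)(\Q)_{\tors}$. Its order is divisible by $7$, so $E(K)_{\tors}\simeq\cC_7$ by Theorem \ref{torsion}, and its proper subgroup $E(\Q)_{\tors}$ is trivial.

It follows that $\Phi_\Q(7)\subseteq\Phi(1)$. Equality holds because there is no growth over the subfield of degree $7$ of $\Q(\zeta_{29})$.
\end{proof}

\end{document}
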